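\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Xset}{\mathsf{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\bF}{\bar{\mathrm{F}}}
\newcommand{\bR}{\bar{\mathrm{R}}}
\newcommand{\bC}{\bar{C}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Forgetting of the filter: a one-step approach]{Forgetting of the initial
condition for the filter under a pairwise drift condition: a one-step approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Douc, Moulines and Ritov on the
forgetting of the initial condition by the filter of a general state-space
hidden Markov chain. Jensen's inequality, applied to a power of the drift
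function, bounds the distance between two filters by a product of one-step
factors. One choice of the power turns this product into their bound, with a
maximum in place of a sum. No coupled process is constructed, no visits are
counted and no supermartingale is needed.
\end{abstract}

\maketitle

\section{Introduction and Notation}

Let $\{X_k\}_{k\ge0}$ be a Markov chain with transition kernel $Q$ on a
measurable space $\Xset$. The chain is seen through observations
$\{Y_k\}_{k\geq0}$ which are independent given the chain, $Y_k$ having
conditional density $g(X_k,\cdot)$. Fix $n\ge1$ and an arbitrary record
$y_{0:n}=(y_0,\dots,y_n)$, and put $g_k=g(\cdot,y_k)$. For an initial
distribution $\xi$, define
\[
\gamma_{\xi,0}(dx)=\xi(dx)g_0(x),\qquad
\gamma_{\xi,k+1}(dx')=\int\gamma_{\xi,k}(dx)\,Q(x,dx')\,g_{k+1}(x').
\]
The \emph{filter} is $\phi_{\xi,n}=\gamma_{\xi,n}/\gamma_{\xi,n}(\Xset)$. We only
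consider initial distributions for which it is defined, that is,
$0<\gamma_{\xi,n}(\Xset)<\infty$. The forgetting problem is to bound
$\tv{\phi_{\xi,n}-\phi_{\xi',n}}$, where
$\tv{\mu-\mu'}=\sup_A|\mu(A)-\mu'(A)|$.

Forgetting was established without a rate by Ocone and Pardoux \cite{OP}.
Exponential rates were obtained by Atar and Zeitouni \cite{AZ} for mixing
kernels, and Le Gland and Oudjane \cite{LO} treated pseudo-mixing kernels.
Neither class contains the Gaussian autoregression. Douc, Moulines and Ritov
\cite{DMRi} covered that model by imposing a drift condition on \emph{pairs} of
states of the chain conditioned on the observations. Their main theorem
(Theorem~7 of the arXiv version, to which all our references are made) is the
subject of this note.

Its proof follows the method of Rosenthal \cite{R95}, extended to inhomogeneous
chains by Douc, Moulines and Rosenthal \cite[Theorem~8]{DMRo}; a condensed
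account of the homogeneous case is given in \cite{R02}. One builds two copies of
the chain, together with a variable recording whether they have met, and applies
the coupling inequality. The event that they have not met is then split
according to the number of visits to the coupling sets. Many visits mean many
failed attempts to meet, and few visits are shown to be unlikely by means of a
supermartingale.

Another line of work looks for a quantity which contracts at each step. Hairer
and Mattingly \cite{HM} do this with weighted differences of a test function.
Fractional powers of the drift function, handled by H\"older's inequality, are
used in \cite{HMS,But} and, with a free exponent, by Qin and Hobert \cite{QH};
see \cite{Qin} for the total variation case. These results concern homogeneous
chains. They do not state the bound of \cite{DMRi}, which involves the order
statistics of constants that vary arbitrarily with time.

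Our proof has two stages. The first borrows the two devices just mentioned, and
yields a product bound for each exponent $\theta\in[0,1]$. The second is, to our
knowledge, new. Each time index contributes to the product a factor which equals
$1$ until $\theta$ reaches a threshold attached to that index. If we raise
$\theta$ to the $m$-th threshold, the product becomes a geometric mean of two
numbers, and these are dominated by the two terms of the bound of \cite{DMRi}.
The choice of the exponent thus does all the work of counting visits.

Sections \ref{sec:def} and \ref{sec:sets} contain the definitions,
Section~\ref{sec:drift} the statements and an example, and
Section~\ref{sec:proofs} the proofs. No outside result on filters or Markov
chains is used.

\section{Notations and definitions}\label{sec:def}

Everything below may depend on $n$ and $y_{0:n}$; we keep only the time index
$k$ in the notation. The following objects are standard \cite[Chapter~3]{CMR}.

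\begin{defi}[Backward functions and forward smoothing kernels]
Set $\beta_n=1$ and, for $0\le k<n$,
\[
\beta_k=Q(g_{k+1}\beta_{k+1}),\qquad
\F_k(x,dx')=\frac{Q(x,dx')\,g_{k+1}(x')\,\beta_{k+1}(x')}{\beta_k(x)} .
\]
\end{defi}

The recursions give $\gamma_{\xi,k}(\beta_k)=\gamma_{\xi,n}(\Xset)$ for every
$k$. Hence the \emph{smoothing distribution}
\[
\phi_{\xi,k|n}(dx)=\gamma_{\xi,k}(dx)\,\beta_k(x)/\gamma_{\xi,n}(\Xset)
\]
is a probability measure. States where $\beta_k$ is $0$ or $\infty$ are charged
neither by $\phi_{\xi,k|n}$ nor by $\F_{k-1}$, and we delete them from the state
space at time $k$. Each $\F_k$ is then a Markov kernel. Cancelling $\beta_k$
shows that $\phi_{\xi,k|n}\F_k=\phi_{\xi,k+1|n}$, so that
\begin{equation}\label{eq:rep}
\phi_{\xi,n}=\phi_{\xi,0|n}\,\F_0\cdots\F_{n-1}.
\end{equation}
The kernels $\F_k$ do not depend on $\xi$.

\section{Coupling sets}\label{sec:sets}

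\begin{defi}[Coupling set]
A set $\bC_k\subset\Xset\times\Xset$ is a \emph{coupling set} for $\F_k$ with
constant $\eps_k\in[0,1]$ if, for each $(x,x')\in\bC_k$, there are probability
measures $\nu,r,r'$, depending on $(k,x,x')$, such that
\begin{equation}\label{eq:split}
\F_k(x,\cdot)=\eps_k\nu+(1-\eps_k)r,\qquad
\F_k(x',\cdot)=\eps_k\nu+(1-\eps_k)r' .
\end{equation}
\end{defi}

The choice made in \cite{DMRi} is to take $\nu$ proportional to
$\F_k(x,\cdot)\wedge\F_k(x',\cdot)$ and $\eps_k$ as large as possible, namely
$1-\sup_{\bC_k}\tv{\F_k(x,\cdot)-\F_k(x',\cdot)}$. We set
\[
\bF_k(x,x';\cdot)=\F_k(x,\cdot)\otimes\F_k(x',\cdot),\qquad
\bR_k(x,x';\cdot)=r\otimes r'\quad\text{for }(x,x')\in\bC_k .
\]
Any other probability measures with the same marginals would serve equally well
in the proofs. Their measurability in $(x,x')$ is never used.

\section{Pairwise drift conditions}\label{sec:drift}

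\subsection{The pairwise drift condition}

\begin{defi}[Pairwise drift condition]
The kernels $\F_k$ satisfy the \emph{pairwise drift condition} toward the
coupling sets $\bC_k$ if there are measurable functions
$V_0,\dots,V_n:\Xset\times\Xset\to[1,\infty)$ and numbers $\lambda_k\in(0,1)$,
$\rho_k\in(0,\infty)$ such that, for $0\le k<n$,
\begin{equation}\label{eq:drift}
\bF_kV_{k+1}\le\lambda_kV_k\quad\text{off }\bC_k,\qquad\quad
\bR_kV_{k+1}\le\rho_k\quad\text{on }\bC_k .
\end{equation}
\end{defi}

(If \eqref{eq:drift} holds with $\lambda_k=0$, then $\bC_k$ is the whole space
and any positive $\lambda_k$ may be used.) Put
\[
B_k=1\vee\frac{(1-\eps_k)\rho_k}{\lambda_k},\qquad
\Lambda=\prod_{k=0}^{n-1}\lambda_k,\qquad
v=\phi_{\xi,0|n}\otimes\phi_{\xi',0|n}(V_0).
\]
Let $[\uparrow\eps]_{(i)}$ be the $i$-th smallest of
$\eps_0,\dots,\eps_{n-1}$, let $[\downarrow B]_{(i)}$ be the $i$-th largest of
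$B_0,\dots,B_{n-1}$, and write
\[
a_m=\prod_{i=1}^m\bigl(1-[\uparrow\eps]_{(i)}\bigr),\qquad
b_m=\prod_{i=1}^m[\downarrow B]_{(i)} .
\]
Thus $a_m$ is the largest product of $m$ of the numbers $1-\eps_k$, and $b_m$ is
the largest product of $m$ of the numbers $B_k$.

\begin{thm}\label{thm:main}
Assume the pairwise drift condition, and let $\xi,\xi'$ be initial
distributions. For every $\theta\in[0,1]$,
\begin{equation}\label{eq:product}
\tv{\phi_{\xi,n}-\phi_{\xi',n}}\le v^\theta\prod_{k=0}^{n-1}\kappa_k(\theta),
\qquad\text{where }\ 
\kappa_k(\theta)=\lambda_k^\theta\vee(1-\eps_k)\rho_k^\theta .
\end{equation}
Consequently,
\begin{equation}\label{eq:order}
\tv{\phi_{\xi,n}-\phi_{\xi',n}}
\le\min_{1\le m\le n}\max\{a_m,\ \Lambda b_mv\}
\le\min_{1\le m\le n}\bigl(a_m+\Lambda b_mv\bigr).
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:proof-main}. The last bound in
\eqref{eq:order} is the theorem of Douc, Moulines and Ritov.

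\begin{remark}\label{rem:printed}
The statement printed in \cite{DMRi} needs the following corrections, which we
have made above.
\begin{enumerate}
\item[(a)] Its products contain a factor $\lambda_n$ and an order statistic of
rank $0$, neither of which is defined. Also, the factor $1/2$ in its coupling
constant belongs to the $L^1$ normalization of the total variation norm.
\item[(b)] Its $B_k$ has $\lambda_k$ in place of the $\lambda_k^{-1}$ used in its
proof, and the bound is false with that definition. Take $\Xset=\{0,1\}$, $Q$ the
identity, $g$ constant, $\xi=\delta_0$, $\xi'=\delta_1$ and $n=2$. Let
$\bC_0=\Xset\times\Xset$ and let $\bC_1$ be the diagonal, so that $\eps_0=0$ and
$\eps_1=1$. Then \eqref{eq:drift} holds with $V_0=V_2=1$, $V_1=2$,
$\lambda_k=1/2$ and $\rho_k=2$. The distance is $1$, while the printed $B_k$
would give $1/4$ for $m=2$.
\item[(c)] It has $\xi\otimes\xi'(V_0)$ in place of $v$. By \eqref{eq:rep} the
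conditional chain starts from $\phi_{\xi,0|n}$, and
Section~\ref{sec:example} shows that the bound is false with
$\xi\otimes\xi'(V_0)$.
\end{enumerate}
\end{remark}

Exponential forgetting can be read directly from \eqref{eq:product}.

\begin{cor}\label{cor:exp}
If moreover $\eps_k\ge\eps$, $\lambda_k\le\lambda$ and $\rho_k\le\rho$ for all
$k$, where $\eps,\lambda\in(0,1)$ and $\rho\geq1$, then
\[
\tv{\phi_{\xi,n}-\phi_{\xi',n}}\le(\lambda^nv)^\theta
\qquad\text{with}\quad
\theta=1\wedge\frac{-\log(1-\eps)}{\log(\rho/\lambda)}>0 .
\]
\end{cor}

Indeed, this $\theta$ satisfies $(1-\eps)\rho^\theta\le\lambda^\theta$, so that
$\kappa_k(\theta)\le\lambda^\theta$.

The argument of \cite{DMRi}, like \cite[Theorem~8]{DMRo}, reaches a sum with one
factor $B_k$ fewer than the theorem announces. This variant is not needed for
Theorem~\ref{thm:main}. For completeness we prove it in
Section~\ref{sec:proof-variant}, also without a coupled process.

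\begin{prop}\label{prop:variant}
Under the assumptions of Theorem~\ref{thm:main}, with $b_0=1$ and $a_{n+1}=0$,
\[
\tv{\phi_{\xi,n}-\phi_{\xi',n}}\le a_m+\Lambda b_{m-1}v,\qquad 1\le m\le n+1 .
\]
\end{prop}

\subsection{Example: Gaussian autoregression}\label{sec:example}

As in \cite{DMRi}, let $X_k=\alpha X_{k-1}+\sigma U_k$ and $Y_k=X_k+\tau W_k$,
with independent standard Gaussian noises, $|\alpha|<1$ and $\sigma,\tau>0$. By
backward induction, $g_{k+1}\beta_{k+1}$ is proportional to
$\exp(-q_kx^2/2+\ell_kx)$ for some $q_k\ge\tau^{-2}$ and $\ell_k\in\mathbb{R}$.
Hence
\[
\F_k(x,\cdot)=\mathcal N\bigl(t_k(\alpha x+\sigma^2\ell_k),\,\sigma^2t_k\bigr),
\qquad t_k=(1+\sigma^2q_k)^{-1}\in(0,1).
\]
Take $V_k(x,x')=1+(x-x')^2$, so that
\[
\bF_kV_{k+1}(x,x')\le1+2\sigma^2+\alpha^2(x-x')^2 .
\]
Choose $\lambda\in(\alpha^2,1)$, define $c>0$ by
$(\lambda-\alpha^2)c^2=1+2\sigma^2$, and let $\bC_k=\{|x-x'|\le c\}$. Then
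$\bF_kV_{k+1}$ is at most $\lambda V_k$ off $\bC_k$, and at most $\lambda c^2$ on
$\bC_k$. On $\bC_k$, the measure $\F_k(x,\cdot)\wedge\F_k(x',\cdot)$ has mass at
least $2\Phi(-|\alpha|c/(2\sigma))$, where $\Phi$ is the standard Gaussian
distribution function. We may therefore take
$\eps_k=\Phi(-|\alpha|c/(2\sigma))\le1/2$. By \eqref{eq:split},
$\bR_k\le4\bF_k$, and so $\rho_k=4\lambda c^2$ is admissible.

Corollary~\ref{cor:exp} applies, with $\lambda$ and $\theta$ independent of $n$
and of the observations. If $\xi$ and $\xi'$ are carried by an interval of length
$L$, then $v\le1+L^2$, and the forgetting is uniform in $y_{0:n}$.

To justify Remark~\ref{rem:printed}(c), let $\alpha\neq0$, $\xi=\delta_0$ and
$\xi'=\mathcal N(0,1)$. With $\xi\otimes\xi'(V_0)=2$ in place of $v$, the last
bound in \eqref{eq:order} would not depend on $y_{0:n}$. Taking $m$ to be a small
fixed fraction of $n$, it would be less than $1/2$ for large $n$. Fix such an $n$
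and fix $y_{1:n}$. The filter $\phi_{\xi,n}$ does not depend on $y_0$. By
\eqref{eq:rep}, $\phi_{\xi',n}$ is Gaussian, with a fixed variance and a mean
which is a non-constant affine function of $y_0$. Their distance therefore tends
to $1$ as $y_0\to\infty$.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof-main}

We may assume that $v<\infty$.

\begin{proof}[Proof of \eqref{eq:product}]
Fix a measurable set $A$, and put $f_n=\mathbf 1_A$, $f_k=\F_kf_{k+1}$ and
$D_k(x,x')=f_k(x)-f_k(x')$. The common part $\eps_k\nu$ in \eqref{eq:split}
cancels in this difference, so
\begin{equation}\label{eq:D}
D_k=\bF_kD_{k+1}\quad\text{off }\bC_k,\qquad\quad
D_k=(1-\eps_k)\bR_kD_{k+1}\quad\text{on }\bC_k .
\end{equation}
Suppose that $D_{k+1}\le cV_{k+1}^\theta$ for some constant $c\geq0$. By Jensen's
inequality, \eqref{eq:drift} and $V_k\ge1$,
\begin{align*}
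D_k&\le c\,(\bF_kV_{k+1})^\theta\le c\,\lambda_k^\theta\,V_k^\theta
&&\text{off }\bC_k,\\
D_k&\le c\,(1-\eps_k)(\bR_kV_{k+1})^\theta
\le c\,(1-\eps_k)\rho_k^\theta\,V_k^\theta
&&\text{on }\bC_k .
\end{align*}
In both cases $D_k\le c\,\kappa_k(\theta)V_k^\theta$. Starting from
$D_n\le1\le V_n^\theta$, we obtain $D_0\le V_0^\theta\prod_k\kappa_k(\theta)$. By
\eqref{eq:rep} and Jensen's inequality again,
\[
\phi_{\xi,n}(A)-\phi_{\xi',n}(A)=\phi_{\xi,0|n}\otimes\phi_{\xi',0|n}(D_0)
\le v^\theta\prod_{k=0}^{n-1}\kappa_k(\theta).
\]
Taking the supremum over $A$ gives \eqref{eq:product}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:order}]
Let $h_k(\theta)=(1-\eps_k)^{1-\theta}B_k^\theta$, with $0^0=1$. Since
$(1-\eps_k)\rho_k\le\lambda_kB_k$, we have
\[
\kappa_k(\theta)\le\lambda_k^\theta\,\bigl(1\vee h_k(\theta)\bigr).
\]
The function $h_k$ is nondecreasing and equals $1$ at some $\theta_k\in[0,1]$.
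Indeed, if $\eps_k<1$ it is continuous with $h_k(0)\le1\le h_k(1)$, and if
$\eps_k=1$ then $h_k(1)=B_k=1$.

Given $m$, let $S$ consist of the indices of the $m$ smallest $\theta_k$, with
ties broken arbitrarily, and take $\theta=\max_{k\in S}\theta_k$. Then
$h_k(\theta)\ge1$ for $k\in S$ and $h_k(\theta)\le1$ for $k\notin S$. Hence
\eqref{eq:product} gives
\begin{align*}
\tv{\phi_{\xi,n}-\phi_{\xi',n}}
&\le(\Lambda v)^\theta\prod_{k\in S}h_k(\theta)
=\Bigl(\prod_{k\in S}(1-\eps_k)\Bigr)^{1-\theta}
\Bigl(\Lambda v\prod_{k\in S}B_k\Bigr)^{\theta}\\
&\le a_m^{1-\theta}(\Lambda b_mv)^\theta\le\max\{a_m,\ \Lambda b_mv\}.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:variant}}\label{sec:proof-variant}

\begin{proof}
Keep the functions $D_k$ above, and put
$\Lambda_k=\lambda_k\cdots\lambda_{n-1}$, with $\Lambda_n=1$. Call a pair
$(s,t)$ of nonnegative numbers \emph{$k$-admissible} if every
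$S\subset\{k,\dots,n-1\}$ satisfies $\prod_{j\in S}(1-\eps_j)\le s$ or
$\prod_{j\in S}B_j\le t$. We show by backward induction that such a pair
satisfies
\begin{equation}\label{eq:affine}
D_k\le s+t\Lambda_kV_k .
\end{equation}
For $k=n$, the empty set gives $s\ge1$ or $t\ge1$, and \eqref{eq:affine} follows.
Let $k<n$. The pair $(s,t)$ is $(k+1)$-admissible, so \eqref{eq:D} and
\eqref{eq:drift} give \eqref{eq:affine} off $\bC_k$. If $\eps_k=1$, then $D_k=0$
on $\bC_k$. Otherwise, the sets $S$ containing $k$ show that
$(s/(1-\eps_k),\,t/B_k)$ is $(k+1)$-admissible, so that on $\bC_k$
\[
D_k\le s+t\Lambda_{k+1}(1-\eps_k)\rho_k/B_k\le s+t\Lambda_k\le s+t\Lambda_kV_k .
\]
This proves \eqref{eq:affine}. The pair $(a_m,b_{m-1})$ is $0$-admissible,
because a set has either at least $m$ or at most $m-1$ elements; this is the
dichotomy used in \cite{R95,DMRo}. It remains to integrate \eqref{eq:affine} for
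$k=0$ against $\phi_{\xi,0|n}\otimes\phi_{\xi',0|n}$ and to take the supremum
over $A$.
\end{proof}

\end{document}
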